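\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fu{{\mathfrak u}}
\newcommand\A{\operatorname{A}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\pr{\operatorname{pr}}
\newcommand\res{\operatorname{res}}

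\title[On the Chow groups of homogeneous spaces]
{On the Chow groups of homogeneous spaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a quasi-projective scheme $Y$ over a field of characteristic
$p>0$ and a power $q$ of $p$, we construct an infinitesimal subgroup
scheme $H$ of some $\SL(N)$ such that the Chow groups of $Y$ modulo $q$
are direct summands of the integral Chow groups of $\SL(N)/H$. The same
holds for higher Chow groups, compatibly with all field extensions.
Thus, Brion's problem of describing the integral Chow groups of
homogeneous spaces contains that of describing algebraic cycles modulo
$p$ on all varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

With rational coefficients, intersection theory on homogeneous spaces
is well understood. Extending work of Grothendieck \cite{Gr58}, Brion
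determined the rational Chow ring of $G/H$, first for linear groups
\cite{Br98}, and then for any connected algebraic group $G$ over an
algebraically closed field and any subgroup scheme $H$ \cite{Br11}.
The answer only involves the Albanese variety of $G$ and invariants of
finite groups. The introduction of \cite{Br11} singles out the
description of the integral Chow ring and of the higher Chow groups as
an important open question, and suggests that $K$-theory may be easier.

\medskip

We show that in characteristic $p>0$, any answer to this question must
account for the cycles modulo $p$ on \emph{all} varieties. Let $Y$ be a
quasi-projective scheme over a field $k$ of characteristic $p$, and let
$q$ be a power of $p$. We construct a homogeneous space $X=\SL(N)/H$
with $H$ infinitesimal, an integer $c$, and split injections
\[
\A_i(Y_F,j;\bZ/q)\longrightarrow \A^{c-i}(X_F,j)
\]
of higher Chow groups, for all $i,j$ and all extension fields $F$ of
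$k$ (Theorem \ref{thm:main}). The injections and their left inverses
commute with extension of scalars. For $j=0$, this makes $\A_i(Y)/q$ a
direct summand of the integral Chow group $\A^{c-i}(X)$. One may also
take for $X$ the classifying space $BH$, or the quotient of a
semi-simple group by a product of copies of $\alpha_p$.

\medskip

For instance, the Chow groups of homogeneous spaces of $\SL(N)$ contain
the Mordell--Weil groups modulo $q$ of every abelian variety
(Corollary \ref{cor:mw}). Also, they are finitely generated for all
infinitesimal stabilizers if and only if the Chow groups modulo $p$ of
all quasi-projective schemes are finite (Corollary \ref{cor:fg}). Yet
$X$ is homeomorphic to $\SL(N)$, its rational Chow ring is trivial, and
its Grothendieck group is finitely generated over any field.

\medskip

The construction exploits the fact that the subgroup schemes of
$U=\alpha_p^n$ move in families: they correspond to the linear subspaces
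of $k^n$. When $Y$ is projective, we let $U$ act on a product $P$ of
projective spaces, through a central extension of Heisenberg type, so
that the largest stabilizers are parametrized by $Y$. Moreover, every
stabilizer which is not very small lies in a unique largest one
(Lemmas \ref{lem:iso} and \ref{lem:action}). The points of $Y$ then
yield equivariant cycles on $P$. To recover $Y$ from these, we weight
each invariant cycle by the inverse of the order of its stabilizer, and
push it forward to $Y$. This makes no sense for cycles with small
stabilizers. The key point is that these may be discarded modulo $q$
without violating rational equivalence (Proposition
\ref{prop:retract}). Resolution of singularities is not used.

\medskip

The closest earlier results are due to Totaro \cite{To16}. He showed
that the Chow groups of the classifying space of a finite group may
grow under extensions of an algebraically closed field, and may be
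infinite over large fields. His proof uses unramified cohomology, and
does not identify the new cycles. Recently, Erol and Valloni \cite{EV26}
used central extensions of $\alpha_p^n$ by powers of $\mu_p$ to obtain
classifying spaces that are not separably unirational; our groups are of
the same kind. Several of our tools also have precedents. The reduction
to invariant cycles adapts a theorem of Fulton, MacPherson, Sottile and
Sturmfels \cite[Thm.~1]{FMSS95}. Divisibility of the degrees of
equivariant zero-cycles, including for infinitesimal groups, was studied
by Haution \cite{Ha19}. Our families of stabilizers are varieties of
elementary subalgebras in the spirit of \cite{CFP15}, and we realize $Y$
among them by the Veronese embedding, as Reineke did for quiver
Grassmannians \cite{Re13}.

\medskip

Our method requires non-reduced stabilizers. It does not settle the
question of \cite{Br11} for smooth stabilizers, and in particular it
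says nothing in characteristic zero. It would be interesting to know
which cycles occur in characteristic $p$ when $H$ is semi-simple.

\bigskip

\noindent
{\bf Notation and conventions.}
We fix an arbitrary field $k$ of characteristic $p>0$, and a power
$q>1$ of $p$. Schemes are quasi-projective over $k$ or over an extension
field. Points need not be closed. The relative Frobenius morphism of a
scheme $T$ is denoted by $\Fr:T\to T^{(1)}$, $t\mapsto t'$; thus
$k(t')=k\cdot k(t)^p$. We write $\bP(V)$ for the space of lines in $V$.

For $\Lambda=\bZ$ or $\bZ/q$, we denote by $\A_i(T,j;\Lambda)$ Bloch's
higher Chow groups, indexed by dimension, and by $\A^i(T,j;\Lambda)$ the
same groups indexed by codimension when $T$ is smooth. We omit $\Lambda$
if it is $\bZ$, and $j$ if it is $0$. We use freely their functoriality,
products, Chern classes, homotopy invariance and localization sequences
(see \cite{Bl86,Bl94}). The Bockstein map is denoted by
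\[
\delta:\A^i(T,j+1;\bZ/q)\longrightarrow\A^i(T,j).
\]
Its reduction modulo $q$ is a graded derivation.

For a finite group scheme $H$, the groups $\A^i(BH,j;\Lambda)$ are those
of $W/H$, where $W$ is an open subset of an $H$-module on which $H$ acts
freely, with complement of codimension $>i$ (see \cite{To99,EG98}).
Every $H$-torsor over a smooth scheme $B$ yields a pull-back from $BH$
to $B$, compatible with morphisms of torsors.

All our homomorphisms between higher Chow groups are defined over every
extension field of $k$, and commute with extension of scalars. We say
that such a homomorphism is \emph{split} if it has a left inverse with
the same two properties.

\section{Actions of infinitesimal unipotent groups}
\label{sec:actions}

\subsection{Cycle complexes}
\label{subsec:cc}

For a scheme $T$, consider the complex
\[
C(T):=\bigoplus_{t\in T}K^M_*\big(k(t)\big)
\]
of Kato and Rost, with differential $\partial$ given by residues (see
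\cite{Ro96}). A proper morphism $f$ induces a morphism of complexes
$f_*$. On the summand of $t$, it is the norm $\Nm_{k(t)/k(f(t))}$, where
we agree that the norm of an infinite extension is zero. There are also
flat pull-backs, and both operations commute with extension of scalars.
We need the following known facts.

\smallskip

\noindent
(C1) For any field $K$, the pull-back $K^M_*(K)\to C(\bA^n_K)$ is a
quasi-isomorphism \cite[Prop.~8.6]{Ro96}.

\smallskip

\noindent
(C2) The Milnor $K$-groups of a field of characteristic $p$ have no
$p$-torsion \cite{Iz91}. In particular, $C(T)$ embeds into $C(T)[1/p]$.

\smallskip

\noindent
(C3) For a finite purely inseparable extension $L/K$, both composites of
$\res_{L/K}$ and $\Nm_{L/K}$ are the multiplication by $[L:K]$
\cite[Sec.~1]{Ro96}.

\smallskip

\noindent
(C4) The group $\A_i(T,j;\bZ/q)$ is the homology in degree $a=i+j$ of
the direct summand of $C(T)/q$ with terms
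\[
\bigoplus_{\dim t=a}K^M_{a-i}\big(k(t)\big)/q.
\]
This identification is compatible with the above operations. It follows
from the niveau spectral sequence and the theorem of Geisser and Levine
\cite{GL00}: for a field $K$ of characteristic $p$, the group
$\A^a(\Spec K,b;\bZ/q)$ is $K^M_a(K)/q$ if $b=a$, and is zero otherwise.
See also \cite{Zh14}.

\subsection{Invariant cycles}
\label{subsec:ic}

Let $\fu$ be a vector space of dimension $n$, viewed also as an additive
algebraic group, and let $U\cong\alpha_p^n$ be its Frobenius kernel. For
any field $K\supset k$, taking Lie algebras identifies the subgroup
schemes of $U_K$ with the subspaces of $\fu_K$. A subspace of dimension
$s$ gives a subgroup of order $p^s$ (see \cite[Sec.~II.7]{DG70}).

Throughout this section, $P$ is a smooth projective variety with an
action of $U$. For $x\in P$, let $\fs_x\subset\fu_{k(x)}$ be the Lie
algebra of the stabilizer $U_x$, and put $s(x):=\dim\fs_x$. Since
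$\fs_x$ is the kernel at $x$ of the map $\fu\otimes\cO_P\to T_P$, the
function $s$ is upper semi-continuous.

The group $U$ acts freely on $P\times\fu$ by $u\cdot(x,t)=(ux,t+u)$. Let
\[
\rho:P\times\fu\longrightarrow Z:=(P\times\fu)/U
\]
be the quotient. Then $Z$ is smooth, $\rho$ is a finite flat universal
homeomorphism, and $\fu$ acts on $Z$ by translations. As
$\Fr:P\to P^{(1)}$ is $U$-invariant, it induces an affine
$\fu$-invariant morphism $Z\to P^{(1)}$. For $x\in P$, we denote by
$Z_x$ the fibre at $x'$ of that morphism, with its reduced structure.

\begin{lemma}\label{lem:fibre}
For each $x\in P$ there is a field $K_x$, with
$k(x')\subset K_x\subset k(x)$, having the following properties:

\smallskip

\noindent
{\rm (i)} $Z_x\cong\bA^n_{K_x}$.

\smallskip

\noindent
{\rm (ii)} The subspace $\fs_x$ is defined over $K_x$.

\smallskip

\noindent
{\rm (iii)} $\rho$ induces a $K_x$-morphism $\fu_{k(x)}\to Z_x$ of degree
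$[k(x):K_x]\,p^{s(x)}$.
\end{lemma}

\begin{proof}
Put $L:=k(x)$. Then $\rho$ identifies $R:=\cO(Z_x)$ with a subring of
$L[t_1,\ldots,t_n]$ which contains $k(x')[t_1^p,\ldots,t_n^p]$. The
smooth group $\fu$ acts on $Z_x$, so $R$ is stable under the divided
partial derivatives $\partial^{[I]}$. Let $K_x=K:=R\cap L$. This is a
field, since $L$ is finite over $k(x')$.

We claim that the map $R\otimes_KL\to L[t_1,\ldots,t_n]$ is injective.
Otherwise, choose a non-trivial relation $\sum r_al_a=0$ of minimal
length, where $r_a\in R$ and the $l_a\in L$ are linearly independent
over $K$. Applying $\partial^{[I]}$ for an exponent $I$ of maximal degree
in $r_1$, and dividing by an element of $K$, we may assume that $r_1=1$.
Every $\partial^{[I]}$ with $I\neq0$ now gives a shorter relation, which
must be trivial. Hence all $r_a$ lie in $K$, a contradiction.

By the claim, $Z_x\otimes_KL$ is integral, and receives a finite
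surjective equivariant morphism from $\fu_L$. So it is the quotient of
$\fu_L$ by the stabilizer of $\rho(x,0)$, that is, by $U_x$. This proves
(iii). As $\fu$ is commutative, $U_x$ is the kernel of the action on
$Z_x\otimes_KL$. It therefore comes from a subgroup $S_0\subset U_K$,
which proves (ii). Finally, $Z_x$ is a torsor under $\fu_K/S_0$. That
group is a product of $n$ copies of the additive group, as one sees in a
basis adapted to the Lie algebra of $S_0$. So the torsor is trivial,
whence (i).
\end{proof}

We view $K^M_*(K_x)$ as a subgroup of $C(Z)$, placed at the generic point
of $Z_x$, and we put
\[
D:=\bigoplus_{x\in P}K^M_*(K_x)\subset C(Z).
\]

\begin{lemma}\label{lem:inv}
{\rm (i)} $D$ is a subcomplex of $C(Z)$, and the inclusion is a
quasi-isomorphism, integrally and modulo $q$.

\smallskip

\noindent
{\rm (ii)} The formula
\[
\lambda(\xi):=\frac{\res_{k(x)/K_x}(\xi)}{[k(x):K_x]\,p^{s(x)}}
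\qquad\big(\xi\in K^M_*(K_x)\big)
\]
defines a morphism of complexes $\lambda:D\to C(P)[1/p]$.

\smallskip

\noindent
{\rm (iii)} Extension of scalars preserves $D$ and commutes with
$\lambda$.
\end{lemma}

\begin{proof}
(i) Let $\xi\in K^M_*(K_x)$. Then $\partial\xi$ has no component on
$Z_x$, by (C1). For dimension reasons, its other components lie at the
generic points of fibres $Z_{x_1}$ with $\dim x_1=\dim x-1$. Since
$\partial\partial\xi=0$, each of them is a cycle of $C(Z_{x_1})$, and
hence lies in $K^M_*(K_{x_1})$ by (C1) again. So $D$ is a subcomplex.

Filter $D$ and $C(Z)$ by the dimension of the image in $P^{(1)}$. On the
graded pieces, the inclusion is the sum of the quasi-isomorphisms
$K^M_*(K_x)\to C(Z_x)$. Thus it is a quasi-isomorphism. By (C2), it
remains one modulo $q$.

(ii) Consider the morphism of complexes
\[
\theta:=\rho_*\pr_P^*:C(P)[1/p]\longrightarrow C(Z)[1/p].
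\]
Lemma \ref{lem:fibre} (iii) gives
$\theta\big(\res_{k(x)/K_x}(\xi)\big)=[k(x):K_x]\,p^{s(x)}\,\xi$. By
(C3), the map $\res_{k(x)/K_x}$ is bijective after inverting $p$. So
$\theta$ is an isomorphism onto $D[1/p]$, and its inverse restricts to
$\lambda$.

(iii) The quotient $K^M_*\big(k(Z_x)\big)/K^M_*(K_x)$ embeds into
$C(Z_x)$ by (C1), and hence has no $p$-torsion. Thus
$D=C(Z)\cap\operatorname{im}(\theta)$. This yields the assertion, as
$\theta$ commutes with extension of scalars.
\end{proof}

\subsection{A retraction}
\label{subsec:retraction}

We now assume that $\fu=V^m$, where $V$ has dimension $d$ and $m$ is
defined by
\begin{equation}\label{eqn:m}
q=p^{m-2d+1}.
\end{equation}
In particular, $m\geq2d$. Let $Y\subset\bP(V)$ be a closed subscheme.
Each line $\ell\in Y(K)$ gives a subspace $\ell^m\subset\fu_K$. These
form the subbundle $\cO_Y(-1)^m$ of $\fu\otimes\cO_Y$, whose Frobenius
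kernel is a finite flat subgroup scheme $S\subset Y\times U$ of order
$p^m$ over $Y$. We make two assumptions.

\smallskip

\noindent
(A) If $K\supset k$ is a field and $x\in P(K)$ satisfies $\dim\fs_x>d$,
then $\fs_x\subset\ell^m$ for some $\ell\in Y(K)$.

\smallskip

\noindent
(B) We are given a morphism $\gamma:Y\to P$ which is fixed by $S$, when
viewed as a section of $Y\times P\to Y$.

\smallskip

Put $Z_0:=(Y\times\fu)/S$, with flat projection $\pr:Z_0\to Y$. By (B),
the proper morphism $\rho\circ(\gamma\times\mathrm{id})$ factors through
a proper morphism $\iota:Z_0\to Z$.

\begin{proposition}\label{prop:retract}
Under these assumptions, the homomorphism
\[
\iota_*\pr^*:\A_i(Y,j;\bZ/q)\longrightarrow\A_{i+n}(Z,j;\bZ/q)
\]
is split, for all $i$ and $j$.
\end{proposition}

\begin{proof}
We construct a morphism of complexes $D/q\to C(Y)/q$ which is left
inverse to $\iota_*\pr^*$. Note that $s(x)\leq m$ for all $x$, by (A).

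\medskip

\noindent
\emph{Step 1. The locus of large stabilizers.}
Let $P_0\subset P$ be the closed subset where $s(x)>d$. For $x\in P_0$,
the line $\ell$ of (A) is the image of $\fs_x$ under any projection
$V^m\to V$ that does not kill $\fs_x$. So $\ell$ is unique, and it is
defined over $K_x$ by Lemma \ref{lem:fibre} (ii). This gives a point
$f(x)\in Y$ together with an inclusion $k\big(f(x)\big)\subset K_x$.

The pairs $(x,\ell)$ such that $\fs_x\cap\ell^m\neq0$ form a closed
subset $\Gamma\subset P_0\times Y$. The projection $\Gamma\to P_0$ is
proper, and bijective on points with values in any field. Hence it
identifies $C(\Gamma)$ with $C(P_0)$. The other projection then yields a
morphism of complexes
\[
f_*:C(P_0)\longrightarrow C(Y),
\]
given on the summand of $x$ by $\Nm_{k(x)/k(f(x))}$.

\medskip

\noindent
\emph{Step 2. Two weighted push-forwards.}
For $\xi\in D$, put
\[
\Phi(\xi):=p^m\Fr_*\lambda(\xi),\qquad
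\Psi(\xi):=p^mf_*\big(\lambda(\xi)|_{P_0}\big),
\]
where $|_{P_0}$ retains the components at points of $P_0$. For
$\xi\in K^M_*(K_x)$, we have
\[
\Phi(\xi)=p^{m-s(x)}\Nm_{K_x/k(x')}(\xi)
\]
and
\[
\Psi(\xi)=
\begin{cases}
p^{m-s(x)}\Nm_{K_x/k(f(x))}(\xi)&\text{if }x\in P_0,\\
0&\text{otherwise.}
\end{cases}
\]
So both maps have integral values. By Lemma \ref{lem:inv} (ii), the map
$\Phi:D\to C(P^{(1)})$ is a morphism of complexes. Likewise,
$\Psi(\partial\xi)=\partial\Psi(\xi)$ whenever $x\in P_0$, since $P_0$ is
closed.

\medskip

\noindent
\emph{Step 3. The map $\Psi$ commutes with $\partial$ modulo $q$.}
It remains to show that $\Psi(\partial\xi)$ is divisible by $q$ when
$\xi\in K^M_*(K_x)$ and $x\notin P_0$. In that case $s(x)\leq d$. Hence
$\Phi(\xi)$ is divisible by $p^{m-d}$, and so is
$\Phi(\partial\xi)=\partial\Phi(\xi)$.

Let $\eta$ be the component of $\partial\xi$ at a point $x_1\in P_0$.
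Since $\Fr$ is injective on points, $\Phi(\eta)$ is divisible by
$p^{m-d}$ as well. Put $y:=f(x_1)$. We may assume that $K_{x_1}$ is
finite over $k(y)$, as otherwise $\Psi(\eta)=0$. From
$k(y)\subset k(x_1)$ we get $k(y')\subset k(x_1')$. Transitivity of norms
now gives
\[
\Nm_{k(y)/k(y')}\Psi(\eta)=\Nm_{k(x_1')/k(y')}\Phi(\eta)
\in p^{m-d}K^M_*\big(k(y')\big).
\]
The field $k(y)$ is generated over $k$ by $d-1$ elements. So
$k(y)/k(y')$ is purely inseparable, of degree dividing $p^{d-1}$.
Restricting back to $k(y)$ and using (C3), we see that
$p^{d-1}\Psi(\eta)$ is divisible by $p^{m-d}$. By (C2), it follows that
$\Psi(\eta)$ is divisible by $p^{m-2d+1}=q$.

\medskip

\noindent
\emph{Step 4. The map $\Psi$ is a left inverse.}
Let $y\in Y$ and $x:=\gamma(y)$. By (A) and (B), we have
$\fs_x\otimes_{k(x)}k(y)=\ell^m$, where $\ell$ is the line defined by
$y$. Thus $s(x)=m$ and $f(x)=y$. Moreover, the composite of the
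inclusions
\[
k(y)\subset K_x\subset k(x)\subset k(y)
\]
is the identity, so that these fields coincide. By Lemma
\ref{lem:fibre} (iii), the morphism $\fu_{k(y)}\to Z_x$ has degree $p^m$.
It factors through the fibre $\fu_{k(y)}/S_y$ of $Z_0$, which is
therefore mapped birationally onto $Z_x$. Hence $\iota_*\pr^*$ sends
$\xi\in K^M_*\big(k(y)\big)$ to the same element $\xi\in K^M_*(K_x)$ of
$D$, and $\Psi(\xi)=\xi$.

\medskip

By (C4) and Lemma \ref{lem:inv} (i), the map $\Psi$ induces a left
inverse of $\iota_*\pr^*$ on higher Chow groups. The construction
applies over any extension field of $k$. It commutes with extension of
scalars, by the definition of $\Psi$ and Lemma \ref{lem:inv} (iii).
\end{proof}

\section{Homogeneous spaces}
\label{sec:hs}

\subsection{Group schemes of Heisenberg type}
\label{subsec:heis}

In this subsection and the next one, we fix a projective scheme $Y$.
Using a Veronese embedding, we may assume that $Y$ is the intersection
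of the quadrics containing it in $\bP(V)$, where $d:=\dim V\geq2$.
Define $m$ by (\ref{eqn:m}), and let $\fu=V^m$, $U$ and $S$ be as in
Subsection \ref{subsec:retraction}.

Let $\fb$ be the space of bilinear forms $b$ on $V$ such that the
quadratic form $b(v,v)$ vanishes on $Y$. It contains all alternating
forms. Also, every quadratic form can be written as $b(v,v)$. Thus, for
non-zero vectors $v,w\in V_K$,
\begin{equation}\label{eqn:lines}
b(v,w)=0\ \text{ for all }b\in\fb
\quad\Longrightarrow\quad Kv=Kw\in Y(K).
\end{equation}
Denote by $\beta_1,\ldots,\beta_r$ the bilinear forms on $\fu$ given by
\[
(u,u')\longmapsto b(u_a,u'_{a'}),
\]
where $b$ runs over a basis of $\fb$ and $1\leq a,a'\leq m$. They all
vanish identically on the subbundle $\cO_Y(-1)^m$.

\begin{lemma}\label{lem:iso}
Let $\fs\subset\fu_K$ be a subspace of dimension $>d$ on which
$\beta_1,\ldots,\beta_r$ are symmetric. Then $\fs\subset\ell^m$ for some
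$\ell\in Y(K)$.
\end{lemma}

\begin{proof}
Consider an index $a$ such that the projection $\fs\to V_K$,
$u\mapsto u_a$ is non-zero. Its kernel $\fs(a)$ is non-zero, since
$\dim\fs>d$. For $u\in\fs$, $u'\in\fs(a)$, $b\in\fb$ and any $a'$, we
have
\[
b(u_a,u'_{a'})=b(u'_a,u_{a'})=0.
\]
By (\ref{eqn:lines}), all the non-zero vectors $u_a$ and $u'_{a'}$ span
one and the same line $\ell_a\in Y(K)$. So the image of the projection is
$\ell_a$, and $\fs(a)$ is a hyperplane of $\fs$ contained in $\ell_a^m$.
As $\dim\fs\geq3$, any two of these hyperplanes have a non-zero
intersection. Hence $\ell_a$ does not depend on $a$.
\end{proof}

Recall that $\alpha_p$ is its own Cartier dual, via the pairing
$(u,u')\mapsto e(uu')$, where $e(z):=\sum_{i<p}z^i/i!$. So a bilinear
form $\beta$ on $\fu$, with matrix $(\beta_{ij})$, defines a bicharacter
\[
\varepsilon_\beta:U\times U\longrightarrow\mu_p,\qquad
(u,u')\longmapsto\prod_{i,j}e(\beta_{ij}u_iu'_j).
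\]
The map $\beta\mapsto\varepsilon_\beta$ is an injective homomorphism. By
bimultiplicativity, it commutes with linear substitutions over any
$k$-algebra, and in particular with restriction to subbundles.

Put $\mu:=(\mu_{pq})^r$, with coordinate characters
$\chi_1,\ldots,\chi_r$, and
$\varepsilon:=(\varepsilon_{\beta_1},\ldots,\varepsilon_{\beta_r})$. Let
$H_1$ be the scheme $\mu\times U$, with the group law
\[
(\zeta,u)(\zeta',u')=\big(\zeta\zeta'\varepsilon(u,u'),\,u+u'\big).
\]
This is an infinitesimal group scheme, and a central extension of $U$ by
$\mu$. Since $\varepsilon$ is trivial on $S\times_YS$, the direct product
$\tilde S:=\mu\times S$ is a subgroup scheme of $Y\times H_1$.

The group $H_1$ acts by left multiplication on its group algebra
$\cO(H_1)^*$. Let $E_l$ be the submodule on which $\mu$ acts by $\chi_l$.
Then $U=H_1/\mu$ acts on
\[
P:=\bP(E_1)\times\cdots\times\bP(E_r).
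\]

\begin{lemma}\label{lem:action}
{\rm (i)} This action satisfies {\rm (A)}.

\smallskip

\noindent
{\rm (ii)} Each $E_l\otimes\cO_Y$ contains a line subbundle $L_l$ on
which $S$ acts trivially. Thus $L_1,\ldots,L_r$ define a morphism
$\gamma:Y\to P$ satisfying {\rm (B)}.
\end{lemma}

\begin{proof}
(i) Let $x\in P(K)$. The preimage of $U_x$ in $(H_1)_K$ stabilizes a line
in $E_l\otimes K$, and acts on it by a character extending $\chi_l$. So
$\chi_l$ kills the commutators of that preimage. This means that
$\varepsilon_{\beta_l}$ is symmetric on $U_x$, that is, $\beta_l$ is
symmetric on $\fs_x$. We conclude by Lemma \ref{lem:iso}.

(ii) The group algebra of $S$ is the restricted enveloping algebra of
$\cO_Y(-1)^m$, that is, the symmetric algebra modulo the $p$th powers of
elements of degree one. Its part of top degree is a line subbundle. It
is killed by the augmentation ideal, and hence is fixed by $S$. Multiply
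it by the idempotent of $\cO(\mu)^*$ associated with $\chi_l$. This gives
a line subbundle of the group algebra of $\tilde S$, which is itself a
subbundle of $\cO(H_1)^*\otimes\cO_Y$. The resulting line subbundle has
the required properties.
\end{proof}

\subsection{Characteristic classes}
\label{subsec:char}

We now use the cycles of $Y$ to define characteristic classes of
$H_1$-torsors. Given such a torsor $W\to B$ over a smooth variety, put
\[
B_Y:=(Y\times W)/\tilde S.
\]
This scheme is finite and flat over $Y\times B$. So the projection
$g:B_Y\to Y$ is flat, and the projection $h:B_Y\to B$ is proper. The
$\tilde S$-equivariant vector bundle $\bigoplus_l(E_l\otimes\cO_Y)/L_l$
induces a vector bundle $\cQ$ on $B_Y$, of rank $c_0:=\dim P$. Define
\[
\sigma_B:\A_i(Y,j;\bZ/q)\longrightarrow\A^{c_0-i}(B,j;\bZ/q),\qquad
\xi\longmapsto h_*\big(c_{\mathrm{top}}(\cQ)\cap g^*\xi\big).
\]

These maps commute with pull-back under smooth morphisms of torsors. The
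groups of $BH_1$ and the pull-backs from $BH_1$ are defined by means of
such morphisms, namely the projections of $(W\times W')/H_1$ to $W/H_1$
and $W'/H_1$. Hence there is a homomorphism
\[
\sigma:\A_i(Y,j;\bZ/q)\longrightarrow\A^{c_0-i}(BH_1,j;\bZ/q)
\]
which induces $\sigma_B$ for every torsor.

We shall need a standard computation. A $\mu_q$-torsor over a smooth
variety $B$ is the same as a line bundle with a trivialization of its
$q$th power. It has a class $u\in\A^1(B,1;\bZ/q)$, and $\delta(u)$ is the
first Chern class of the line bundle, up to sign.

\begin{lemma}\label{lem:kummer}
Let $M$ be a line bundle on a smooth variety $B$, and let $B'$ be the
complement of the zero section in $M^{\otimes q}$. Denote by $u$ the
class of the $\mu_q$-torsor $M\setminus0\to B'$. Then
$\A^*(B',*;\bZ/q)$ is a free module over $\A^*(B,*;\bZ/q)$ with basis
$1,u$. In particular, the pull-back from $B$ to $B'$ is split.
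\end{lemma}

\begin{proof}
Consider the localization sequence for the zero section of
$M^{\otimes q}$. Its push-forward is the multiplication by $q\,c_1(M)$,
and hence is zero. Its boundary map is linear over $\A^*(B,*;\bZ/q)$ up
to sign, and sends $u$ to $\pm1$.
\end{proof}

Put $E^0:=\prod_l(E_l\setminus0)$. The group $H_1$ acts freely on
$E^0\times\fu$, where it acts on $\fu$ through the translations by $U$.

\begin{proposition}\label{prop:split}
For $B_1:=(E^0\times\fu)/H_1$, the homomorphism $\sigma_{B_1}$ is split.
\end{proposition}

\begin{proof}
The projection $E^0\to P$ induces a morphism
$\pi:B_1\to Z=(P\times\fu)/U$. We first show that $\pi^*$ is split. Since
$\varepsilon$ has values in $(\mu_p)^r$, the subscheme
$(\mu_p)^r\times U$ is a subgroup of $H_1$. It acts on the line bundle
$\cO_{\bP(E_l)}(-p)$ through its quotient $U$. So this line bundle
yields a line bundle $M_l$ on $Z$. Now $E^0/\mu$ is the product of the
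complements of the zero sections in the $\cO_{\bP(E_l)}(-pq)$. Thus
$B_1$ is the fibre product over $Z$ of the complements of the zero
sections in the $M_l^{\otimes q}$. By Lemma \ref{lem:kummer} applied $r$
times, $\pi^*$ is split.

Next, the bundle $\cQ$ on $(B_1)_Y=(Y\times E^0\times\fu)/\tilde S$ has a
tautological section, which sends $(y,v,t)$ to the class of $v$ modulo
$\bigoplus_lL_{l,y}$. Its zero scheme is
\[
(L^0\times\fu)/\tilde S\cong Z_0\times_ZB_1,
\]
where $L^0$ is the fibre product over $Y$ of the $L_l\setminus0$. This
zero scheme is flat over $Y$, and has codimension $c_0$ in every fibre.
Hence $c_{\mathrm{top}}(\cQ)\cap g^*\xi$ is the push-forward of the flat
pull-back of $\xi$ to $Z_0\times_ZB_1$. By flat base change, we obtain
\[
\sigma_{B_1}=\pi^*\circ\iota_*\pr^*.
\]
Finally, $\iota_*\pr^*$ is split by Lemma \ref{lem:action} and
Proposition \ref{prop:retract}.
\end{proof}

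To pass to integral coefficients, we put
\[
H:=H_1\times\mu_q,\qquad c:=c_0+1.
\]
Let $u\in\A^1(BH,1;\bZ/q)$ be the class of the universal $\mu_q$-torsor,
and define
\[
\tau:\A_i(Y,j;\bZ/q)\longrightarrow\A^{c-i}(BH,j),\qquad
\xi\longmapsto\delta\big(u\cdot\sigma(\xi)\big).
\]
For an $H$-torsor over a smooth variety $B$, we denote by $\tau_B$ the
composite of $\tau$ with the pull-back to $B$.

\begin{corollary}\label{cor:affine}
There is an $H$-torsor over a smooth affine variety $B$ such that
$\tau_B$ is split.
\end{corollary}

\begin{proof}
The variety $B_2:=B_1\times(\bA^2\setminus0)/\mu_q$ is the base of an
$H$-torsor. It is also the complement of the zero section of $\cO(-q)$
over $B_1\times\bP^1$. By Lemma \ref{lem:kummer}, the module
$\A^*(B_2,*;\bZ/q)$ is free over $\A^*(B_1,*;\bZ/q)$ with basis
$1,t,u,ut$, where $t:=c_1\big(\cO(1)\big)$. Modulo $q$, we have
\[
\tau_{B_2}(\xi)\equiv\pm\,t\cdot\sigma_{B_1}(\xi)\pm
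u\cdot\delta\sigma_{B_1}(\xi).
\]
So the coefficient of $t$ gives back $\pm\sigma_{B_1}(\xi)$, and
$\tau_{B_2}$ is split by Proposition \ref{prop:split}. By Jouanolou's
device \cite{Jo73}, there is a torsor $B\to B_2$ under a vector bundle
such that $B$ is affine. It induces isomorphisms of higher Chow groups
over every extension field, and hence $\tau_B$ is split.
\end{proof}

\subsection{Higher Chow groups of homogeneous spaces}
\label{subsec:main}

It remains to map the torsor of Corollary \ref{cor:affine} to a
homogeneous space.

\begin{lemma}\label{lem:trivial}
Let $H$ be a finite group scheme, $R$ a non-zero finite-dimensional
$H$-module, and $W\to B$ an $H$-torsor over a smooth affine variety. For
every sufficiently divisible integer $\nu>0$, the group $H$ acts on
$R^\nu$ through $\SL(R^\nu)$, and the induced $\SL(R^\nu)$-torsor over
$B$ is trivial.
\end{lemma}

\begin{proof}
The first assertion holds since the character $\det R$ has finite order.
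Let $\cE$ be the vector bundle on $B$ associated with $R$, and let $\cR$
be the direct image of $\cO_W$. Since $\cE$ becomes trivial on $W$, we
have $\cE\otimes\cR\cong\cR^{\dim R}$. In $K_0(B)$, write
$[\cE]=\dim R+\eta$ and $[\cR]=|H|+\kappa$. Then
$|H|\,\eta=-\kappa\eta$. As $\kappa$ has rank zero, it is nilpotent. So
$\eta$ is killed by a power of $|H|$.

Thus $\cE^\nu$ is stably free for $\nu$ sufficiently divisible. If in
addition $\nu>\dim B$, then it is free, by Bass's cancellation theorem.
Multiplying one basis vector by a unit, we obtain a basis compatible with
the given trivialization of the determinant. This is a section of the
$\SL(R^\nu)$-torsor.
\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
Let $Y$ be a quasi-projective scheme over a field $k$ of characteristic
$p>0$, and let $q$ be a power of $p$. Then there exist an infinitesimal
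subgroup scheme $H\subset\SL(N)$ and an integer $c$ such that the
homogeneous space $X=\SL(N)/H$ admits split homomorphisms
\[
\A_i(Y,j;\bZ/q)\longrightarrow\A^{c-i}(X,j)
\]
for all $i\in\bZ$ and $j\geq0$. In particular, $\A_i(Y_F)/q$ is a direct
summand of $\A^{c-i}(X_F)$, functorially in the extension field $F$ of
$k$.

One may take for $H$ a central extension of some $\alpha_p^n$ by a
diagonalizable group. Moreover, the same conclusion holds with $X$
replaced by $BH$, or by a homogeneous space $G/U$ with $G$ semi-simple
and $U\cong\alpha_p^n$.
\end{theorem}

\begin{proof}
We first reduce to the case where $Y$ is projective. Choose a projective
closure $\bar Y\subset\bP^a$. After a Veronese embedding, the closed
subset $\bar Y\setminus Y$ is cut out in $\bar Y$ by linear forms
$l_1,\ldots,l_b$. Let $Y'\subset\bP^{a+b}$ be the union of the two copies
of $\bar Y$ given by
\[
y\longmapsto(y:0:\cdots:0)\qquad\text{and}\qquad
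y\longmapsto\big(y:l_1(y):\cdots:l_b(y)\big).
\]
The linear projection to $\bP^a$ is a proper retraction of $Y'$ onto the
first copy, and the complement of that copy is $Y$, up to nilpotents. So
the localization sequence splits:
\[
\A_i(Y',j;\bZ/q)\cong\A_i(\bar Y,j;\bZ/q)\oplus\A_i(Y,j;\bZ/q),
\]
compatibly with extension of scalars. We may thus replace $Y$ with $Y'$.

Now let $H$, $c$ and $\tau$ be as in Subsection \ref{subsec:char}, and
let $W\to B$ be the torsor of Corollary \ref{cor:affine}. Since $\tau_B$
is split, so is $\tau$. This proves the assertion for $BH$.

The diagonalizable group $\mu':=\mu\times\mu_q$ is central in $H$, with
quotient $U$. Decompose the regular representation of $H$ into its weight
spaces $R_\chi$ under $\mu'$. By Lemma \ref{lem:trivial}, we may choose
$\nu$ such that $H$ embeds into
\[
G_1:=\prod_\chi\SL(R_\chi^\nu)\subset\SL(N),\qquad N:=\nu\,|H|,
\]
and such that the $G_1$-torsor induced by $W$ is trivial. A
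trivialization is an $H$-equivariant morphism $W\to G_1$. It yields
morphisms
\[
B\longrightarrow G_1/H\longrightarrow\SL(N)/H
\]
which are compatible with the three $H$-torsors. Hence $\tau_B$ factors
through $\tau_{G_1/H}$ and through $\tau_{\SL(N)/H}$, so both of these
are split. Finally, $\mu'$ is central in $G_1$. Thus $G_1/H=G/U$, where
$G:=G_1/\mu'$ is semi-simple.
\end{proof}

\begin{corollary}\label{cor:mw}
Assume that $k$ is algebraically closed, and let $A$ be an abelian
variety over $k$. Then there exist a homogeneous space $X=\SL(N)/H$ with
$H$ infinitesimal, and an integer $i$, such that the functor
$F\mapsto A(F)/q$ on extension fields of $k$ is a direct summand of the
functor $F\mapsto\A^i(X_F)$.
\end{corollary}

\begin{proof}
Let $Y$ be the dual abelian variety. For every $F$, the group $\Pic(Y_F)$
is an extension of the N\'eron--Severi group of $Y$ by $A(F)$. This
extension splits for $F=k$, since $A(k)$ is divisible, and a splitting
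over $k$ gives one over every $F$. So $A(F)/q$ is functorially a direct
summand of $\A^1(Y_F)/q$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:fg}
For any field $k$ of characteristic $p$, the following conditions are
equivalent:

\smallskip

\noindent
{\rm (i)} The abelian group $\A^*\big(\SL(N)/H\big)$ is finitely
generated for every $N$ and every infinitesimal subgroup scheme
$H\subset\SL(N)$.

\smallskip

\noindent
{\rm (ii)} The abelian group $\A^i(BH)$ is finitely generated for every
$i$ and every infinitesimal group scheme $H$.

\smallskip

\noindent
{\rm (iii)} The group $\A_*(Y)/p$ is finite for every quasi-projective
scheme $Y$.
\end{corollary}

\begin{proof}
Each of (i) and (ii) implies (iii), by Theorem \ref{thm:main}.

Conversely, let $i>0$. The quotient map $\SL(N)\to\SL(N)/H$ is finite and
flat of degree $|H|$, and $\A^i\big(\SL(N)\big)=0$. So
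$\A^i\big(\SL(N)/H\big)$ is killed by $|H|$, which is a power of $p$. The
same holds for $\A^i(BH)$. Both are Chow groups of quasi-projective
varieties. Under (iii) they are finite modulo $p$, and hence finite.
\end{proof}

\begin{remarks}
(i) The proof of Corollary \ref{cor:fg} shows that the coefficients in
Theorem \ref{thm:main} cannot be improved: when $H$ is infinitesimal,
the Chow groups of $\SL(N)/H$ in positive degrees are killed by a power
of $p$.

\smallskip

\noindent
(ii) Totaro asked in \cite{To16} for finiteness of the Chow groups of
classifying spaces over various fields. He observed that over finitely
generated fields, the motivic Bass conjecture would give this for all
affine group schemes. Corollary \ref{cor:fg} is a converse modulo $p$:
the case of infinitesimal groups implies the finiteness of $\A_*(Y)/p$
for all quasi-projective $Y$.

\smallskip

\noindent
(iii) The $K$-theory of the same spaces behaves very differently, as
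anticipated in \cite{Br11}. By a theorem of Merkurjev \cite{Me97}, the
group $K_0(X_F)$ is a quotient of the representation ring of $H_F$. So it
is finitely generated for every $F$. In contrast, take $A\neq0$ in
Corollary \ref{cor:mw}, and let $F$ be the union of the function fields
of the powers of $A$. Then $A(F)/A(k)$ is a free abelian group of
infinite rank, and hence $\A^i(X_F)$ is infinite.
\end{remarks}

\end{document}
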